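\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\us}{\underline{s}}
\newcommand{\uy}{\underline{y}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Ex}{Ex}

\title[Realization of rotation sets]{On the realization of rotation sets by
torus maps and by homeomorphisms in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact star-shaped subset of $\R^d$ is the rotation set
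of a homeomorphism of the $d$-torus when $d\geq 3$, and of a continuous map
when $d=2$. Conversely, a rotation set with empty interior of a continuous
map of the two-torus must be star-shaped, so these rotation sets are completely
classified. We also classify the pointwise rotation sets of maps of the
two-torus, and show that for $d\geq 3$ every nonempty compact set is the
pointwise rotation set of a homeomorphism. The examples are made by placing a
family of Hedlund--Morse sequences in the wandering set of a product of circle
homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A self-map of the torus $\T^d$ which is homotopic to the identity moves
points in the universal cover by a bounded amount at each step. The average
velocities of its long orbit segments accumulate on a subset of $\R^d$, the
rotation set. One of the oldest problems about this invariant is that of
realization: which sets occur?

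Misiurewicz and Ziemian defined the rotation set for continuous maps in all
dimensions. They proved that it is compact and connected, and that for a
homeomorphism of $\T^2$ it is convex (\cite{MZ}). Most later work
concerns this last case. All rational polygons occur (\cite{K1}), as do
certain sets with infinitely many extreme points (\cite{K2, BCH}), while
some convex sets do not (\cite{LT}). The sets with empty interior are the
subject of the Franks--Misiurewicz conjecture (\cite{FM}; see \cite{LT, Rat}
for more recent developments).

Much less is known if the map is not invertible or if $d\geq 3$. Convexity
then fails (\cite{MZ, LM}), although it is generic among conservative
homeomorphisms (\cite{LV}). There are also two sets to consider. In the
\textit{rotation set} $\rho(F)$ the initial point may change as the orbit
segments get longer, and in the \textit{pointwise rotation set} $\rho_p(F)$
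it may not. Swanson and Walker showed that for a diffeomorphism of $\T^3$ the
latter need not be closed, but that it always contains the extreme points of
its closed convex hull (\cite{SW}). In this paper we study the realization
problem for both sets in these two settings.

Recall that $K\subset\R^d$ is \textit{star-shaped} if there is a $c\in K$
with $[c,w]\subset K$ for all $w\in K$. Our first result says that all compact
sets of this kind occur. No arithmetic or regularity condition is needed, and
$K$ may have any dimension.

\begin{theorem}\label{star}
Assume $d\geq 2$ and $K\subset\R^d$ is compact and star-shaped. There is a
continuous $f:\T^d\to\T^d$ homotopic to the identity with a lift $F$ so that
$\rho(F)=\rho_p(F)=K$. When $d\geq 3$, $f$ may be taken to be a
homeomorphism isotopic to the identity.
\end{theorem}

In particular, none of the restrictions on convex rotation sets of
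homeomorphisms of $\T^2$ survives in higher dimensions. The second result
contains a converse. Part (b) settles the analog for continuous maps of the
problem of Franks and Misiurewicz.

\begin{theorem}\label{plane} Consider lifts $F$ of continuous maps of $\T^2$
homotopic to the identity.
\begin{enumerate}[(a)]
\item Every $\rho(F)$ is path connected.
\item A set $K\subset\R^2$ with empty interior is equal to some $\rho(F)$ if
and only if it is compact and star-shaped.
\end{enumerate}
\end{theorem}

So, for example, the letters \textsf{L}, \textsf{T} and \textsf{X} and the
cone on a Cantor set are rotation sets in any size and position, while the
letters \textsf{C}, \textsf{H}, \textsf{O} and \textsf{Z} never are.

The third result is a converse to the theorem of Swanson and Walker. For a
bounded set $A$ let $\Ex(A)$ be the set of extreme points of its closed convex
hull.

\begin{theorem}\label{pointwise} Assume $A\subset\R^d$ is nonempty.
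\begin{enumerate}[(a)]
\item When $d=2$, $A$ is the pointwise rotation set of a continuous torus map
homotopic to the identity if and only if $A$ is bounded and analytic and
$\Ex(A)\subset A$.
\item When $d\geq 3$, these conditions are still necessary. If in addition
$\Cl(\Ex(A))\subset A$, then $A$ is the pointwise rotation set of a
homeomorphism isotopic to the identity. In particular, this holds for every
compact $A$.
\end{enumerate}
In the examples every orbit has a rotation vector.
\end{theorem}

The examples have two ingredients. The first is the coding of rotations due to
Hedlund and Morse (\cite{HM}). As in \cite{Bd} the coding is applied to a whole
family of parameters at once, and here all the resulting sequences are
gathered into one subshift. The second is a way of putting this subshift into
the torus without creating any other rotation. It is easy to put it inside a
rotational horseshoe, and this is how minimal sets with unusual rotation sets
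are obtained in \cite{JPS}. But in a horseshoe any orbit segment can be
followed by any other, which fills in the convex hull.

We start instead from a product of circle homeomorphisms with wandering
intervals. (Denjoy maps are used in a different way in \cite{K2}.) Its rotation
vector is the center $c$ of the star. The subshift is inserted in a
region to which an orbit cannot return once it has left. Informally, an orbit
travels with velocity $c$, then follows one word of the subshift, and then
travels with velocity $c$ forever. In the invertible case the unwanted orbits
are pushed out of the region along an extra coordinate, an idea taken from the
plugs of Wilson and Schweitzer (\cite{W, S}).

The proof of Theorem~\ref{plane} uses the quasi-convexity argument of
\cite{MZ}. There it is applied to the image of a fundamental domain, which
requires injectivity. We apply it to a component of a preimage, which does
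not.

We leave three questions open. Must the rotation set of a map of $\T^2$ be
star-shaped when it has interior? By Theorem~\ref{star} a positive answer would
finish the classification for such maps. Can the closure be dropped in
Theorem~\ref{pointwise}(b)? Finally, which sets that are not star-shaped occur
as $\rho(F)$ when $d\geq 3$? Some do; see Remark~\ref{shear}.

\section{Preliminaries}
\subsection{Notation}
The closure, interior and convex hull of $Z$ are $\Cl(Z)$, $\Int(Z)$ and
$\Conv(Z)$, and its closed $\epsilon$-neighborhood is $N_\epsilon(Z)$. We let
$\N=\{1,2,\dots\}$. A nonempty subset of $\R^d$ is \textit{analytic} if it is
a continuous image of $\N^\N$. Projections of Borel sets are analytic.

The left shift on sequences is $\sigma$. For a finite set $\cA$, a
\textit{subshift} is a nonempty compact $X\subset\cA^\Z$ with $\sigma(X)=X$.
A \textit{word of $X$} is a finite block which appears in some $\us\in X$. If
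all the initial blocks of a one-sided sequence are words of $X$, then by
compactness it is the right half of an element of $X$.

For each alphabet $\cA$ we fix disjoint, nontrivial closed intervals
$I_s\subset(0,1)$ for $s\in\cA$, and let $\alpha_s:[0,1]\to I_s$ be the
increasing affine bijections.

\subsection{Rotation sets}
Let $f:\T^d\to\T^d$ be continuous and homotopic to the identity with lift
$F:\R^d\to\R^d$. The functions
\[
D_n(x)=F^n(x)-x \quad\text{and}\quad \Delta_n(x)=D_n(x)/n
\]
are $\Z^d$-periodic, and the $\Delta_n$ are uniformly bounded. The
\textit{rotation vector} of $x$ is $\lim\Delta_n(x)$ when this exists.

\begin{definition}
The \textit{rotation set} $\rho(F)$ consists of all limits of sequences
$\Delta_{n_i}(x_i)$ with $n_i\to\infty$. The \textit{pointwise rotation set}
$\rho_p(F)$ consists of those for which $x_i$ does not depend on $i$.
\end{definition}

These facts are standard (\cite{MZ, SW}).

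\begin{lemma}\label{basic} $\ $
\begin{enumerate}[(a)]
\item $\rho(F)$ is compact, and given $\epsilon>0$ we have
$\Delta_n(\R^d)\subset N_\epsilon(\rho(F))$ for all large $n$.
\item For every linear $\ell:\R^d\to\R$ and every $n$,
$\max\ell\circ\Delta_n\geq\max\ell(\rho(F))$.
\item $\rho_p(F)$ is bounded and analytic, and it contains $\Ex(\rho_p(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), $D_N(x)$ is a sum of
$\lfloor N/n\rfloor$ values of $D_n$ and a remainder which is bounded
independently of $N$.

For (c), the pairs $(x,w)$ with $w$ a limit point of $\Delta_n(x)$ form a
$G_\delta$ set, so $\rho_p(F)$ is analytic. The integrals of $D_1$ against
$f$-invariant probability measures form a compact convex set
$R\supset\rho_p(F)$. Each extreme point of $R$ comes from an ergodic measure,
and so is in $\rho_p(F)$ by the Ergodic Theorem. Thus $R$ is the closed convex
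hull of $\rho_p(F)$, and (c) follows.
\end{proof}

\subsection{The background map}\label{back}
For every real number there is a circle homeomorphism with a lift having that
rotation number and with a nontrivial closed interval whose iterates are
pairwise disjoint. In the irrational case use a Denjoy map, and in the
rational case a map with just one periodic orbit. After a conjugacy we may
assume that the homeomorphism acts on this interval by a translation.

Given $c\in\R^d$, choose such a homeomorphism $h_i$ and interval $J_i$ for
each coordinate $c_i$. Let $h=h_1\times\dots\times h_d$ and
$J=J_1\times\dots\times J_d$. The corresponding lift $H$ of $h$ satisfies
\begin{equation}\label{Hbound}
\|H^n(x)-x-nc\|_\infty\leq 1
\end{equation}
for all $x$ and $n$.

\section{The Hedlund--Morse construction}
\subsection{Definition and basic properties}
A \textit{velocity shift} is a nonempty $Y\subset(\R^d)^\Z$ which is compact in
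the product topology and has $\sigma(Y)=Y$. The \textit{mean} of a sequence
$\uy$ is $\lim_{n\to\infty}(y_0+\dots+y_{n-1})/n$ when this exists. We replace
real velocities by integer ones as follows.

\begin{definition}
A sequence $\us\in(\Z^d)^\Z$ \textit{codes} $\uy$ if
\[
\Big\|\sum_{t=i}^{j}(s_t-y_t)\Big\|_\infty\leq 1
\quad\text{for all } i\leq j.
\]
The set of all sequences which code some element of $Y$ is $X(Y)$.
\end{definition}

\begin{lemma}\label{code}
If $Y$ is a velocity shift, then every $\uy\in Y$ is coded by some sequence,
and $X(Y)$ is a subshift on a finite alphabet $\cA\subset\Z^d$.
\end{lemma}

\begin{proof}
Choose $v_t\in\R^d$ with $v_{t+1}-v_t=y_t$ and let
$s_t=\lfloor v_{t+1}\rfloor-\lfloor v_t\rfloor$, with integer parts taken in
each coordinate. The sums telescope, so $\us$ codes $\uy$. The entries of
elements of $Y$ are uniformly bounded, so only finitely many symbols appear in
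$X(Y)$. Coding is a closed, shift invariant relation and $Y$ is compact, so
$X(Y)$ is closed and invariant.
\end{proof}

When $\uy$ is constant, the coordinates of the sequence in the proof are the
Sturmian sequences of \cite{HM}.

\subsection{Prescribing the means}
Constant sequences yield any compact set of means. For a set which is not
closed we have to keep limits of sequences from having new means.

\begin{lemma}\label{means}
Assume $A\subset\R^d$ is nonempty, bounded and analytic, and that it contains
$E:=\Cl(\Ex(A))$. There is a velocity shift $Y$ in which every sequence has
a mean, and the set of these means is $A$.
\end{lemma}

\begin{proof}
Let $\psi:\N^\N\to A$ be continuous and onto. For a finite, perhaps empty,
word $w$ in $\N$ let $a_w=\psi(w111\dots)$. By the theorems of Minkowski and
Carath\'eodory, $a_w$ is a convex combination of $d+1$ points of $E$. Rounding
the weights, for each $n\in\N$ we get a block $B(w,n)$ of length $n$ with
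entries in $E$ which consists of at most $d+1$ constant runs, and whose average
is within $C/n$ of $a_w$. Here $C$ depends only on $A$.

Let $\Omega$ be the compact space $(\N\cup\{\infty\})^\N$. For
$\omega\in\Omega$ let $w_n(\omega)$ be the longest initial word of $\omega$
whose entries have sum at most $n$. This is a locally constant function of
$\omega$. Fix $e\in E$, and let $\uy^\omega$ equal $e$ at all negative indices
and
\[
B(w_1(\omega),1)\,B(w_2(\omega),2)\,B(w_3(\omega),3)\dots
\]
from index $0$ on. Thus $\omega\mapsto\uy^\omega$ is continuous.

If $\omega\in\N^\N$, then $a_{w_n(\omega)}\to\psi(\omega)$. Otherwise
$w_n(\omega)$ is eventually constant. In both cases the averages of the blocks
converge to a point of $A$. Since the $n$th block has length $n$ and starts at
index $n(n-1)/2$, this point is the mean of $\uy^\omega$. Every point of $A$
arises in this way.

Let $Y\subset E^\Z$ be the closure of the set of all shifts of all the
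$\uy^\omega$, and assume $\uy=\lim\sigma^{k_i}(\uy^{\omega_i})$. Passing to a
subsequence, there are three cases. If $k_i$ is constant, then $\uy$ is a shift
of some $\uy^\omega$. If $k_i\to-\infty$, then $\uy$ is constant. If
$k_i\to\infty$, then a window of fixed length meets at most two blocks for
large $i$, so $\uy$ has at most $2d+2$ runs and is eventually constant. Since
$E\subset A$, in each case $\uy$ has a mean in $A$.
\end{proof}

\section{Embedding a subshift in the torus}
\subsection{The embedding theorem}
We say that $x$ \textit{follows} a sequence $v_0,v_1,\dots$ in $\R^d$
\textit{within $C$} if $|D_n(x)-(v_0+\dots+v_{n-1})|\leq C$ for all $n>0$.

\begin{theorem}\label{embed}
Assume $d\geq2$, $c\in\R^d$, and $X$ is a subshift on a finite alphabet
$\cA\subset\Z^d$. There is a continuous $f:\T^d\to\T^d$ homotopic to the
identity, a lift $F$, and a constant $C$ with the following properties.
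\begin{enumerate}[(a)]
\item For each $\us\in X$ some point follows $s_0,s_1,\dots$ within $C$.
\item For each $x$ there are $\us\in X$ and $0\leq i\leq j\leq\infty$ so that
$x$ follows within $C$ the sequence which equals $s_t$ for $i\leq t<j$ and
equals $c$ otherwise.
\item When $d\geq3$, $f$ is a homeomorphism isotopic to the identity.
\end{enumerate}
\end{theorem}

Note that in checking (b) we may ignore a uniformly bounded number of steps of
the orbit, since $D_1$ is bounded. By \eqref{Hbound}, a stretch of the orbit
on which $F$ agrees with $H$ follows the constant sequence $c$.

\medskip

\noindent\textbf{Standing assumption:} For the rest of this section $c$ and $X$
are fixed, and $h$, $H$ and $J$ are as in Section~\ref{back}.

\subsection{Maps of the two-torus}
\begin{proof}[Proof of Theorem~\ref{embed} for $d=2$]
Let $B\subset\Int(J)$ be a closed rectangle. We identify it with one of its
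lifts and give it affine coordinates $[0,1]\times[0,2]$. Let
\[
S=\{x\in\T^2: x_i\in J_i\cup h_i(J_i)\ \text{for some}\ i\}.
\]
Since the iterates of each $J_i$ are disjoint,
\begin{equation}\label{noreturn2}
h^n(S)\cap J=\emptyset\quad\text{for all } n\geq1.
\end{equation}
The full lift of $S$ is a grid of horizontal and vertical strips, and so the
full lift $\tilde S_0$ of $S_0:=S\setminus\Int(B)$ is path connected.

We first draw the tree of words of $X$ in $B$. The word $s_0\dots s_{n-1}$ is
placed at height $1-2^{-n}$ above the midpoint of
$\alpha_{s_0}\circ\dots\circ\alpha_{s_{n-1}}([0,1])$, and each word is joined
by a segment to each of its one-symbol extensions. The closure $T$ of this tree
is a dendrite which meets $\partial B$ only at the empty word $r$. The points
of $T$ at height $1$ correspond to the right halves of the elements of $X$. For
a word $w$, let $T_w$ be the part of $T$ from the vertex $w$ onward. For a
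one-symbol word $s$, deleting the first symbol takes vertices to vertices and
edges to edges, and defines a continuous map $\sigma:T_s\to T$.

A dendrite is an absolute retract (\cite{Bor}). Thus there is a continuous
$\pi:B\to T$ which is the identity on $T$ and sends $\partial B$ to $r$. Also,
let $k:\T^2\to\T^2$ be a continuous map which is the identity off $J$, takes $J$
into itself, and collapses $B$ to a point. Let $\tilde k$ be its lift which is
the identity off the lifts of $J$. The point $o=H(\tilde k(B))$ is in
$\tilde S_0$.

Now define $\Psi:T\to\R^2$ as follows. On $T_s$ let $\Psi(x)=\sigma(x)+s$. On
the edge from $r$ to the vertex $s$ let $\Psi$ be a path in $\tilde S_0$ from
$o$ to $r+s$. Define $F=\Psi\circ\pi$ on $B$, extend it equivariantly to
$B+\Z^2$, and let $F=H\circ\tilde k$ elsewhere. Both formulas give $o$ on
$\partial B$, so $F$ is the lift of a continuous map $f$ homotopic to the
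identity. The points of $T$ at height $1$ yield (a).

For (b), an orbit agrees with an orbit of $h$ until it enters $J$. By
\eqref{noreturn2}, once an orbit is in $S_0$ it stays out of $J$ at all later
times. Since $J\subset S$ and $f(B)\subset S$, the times an orbit spends in
$\Int(B)$ form an interval, and $F$ agrees with $H$ at all but at most one of
the other times.

Assume then that $x,f(x),\dots,f^n(x)\in\Int(B)$ with $n\geq1$. The edges at
$r$ are mapped into $\tilde S_0$, so $\pi(x)\in T_{s_0}$ for some $s_0$ and
$F(x)=\sigma(\pi(x))+s_0$. Since $\pi$ is the identity on $T$, by induction
there is a word $w=s_0\dots s_{n-1}$ of $X$ with $\pi(x)\in T_w$ and
$F^t(x)\in B+s_0+\dots+s_{t-1}$ for $t\leq n$. This gives (b), whether the
interval is finite or not.
\end{proof}

\subsection{A slab which orbits visit once}
For $d\geq3$ the set $S$ is replaced by a thickened hypersurface which carries
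all the loops of the torus and meets its preimage only in a small patch.

\begin{lemma}\label{slab}
Assume $d\geq3$. There is a compact, connected, smooth hypersurface with
boundary $M\subset\T^d$, a product neighborhood $N=M\times[-3,3]$ with
$M=M\times\{0\}$, and a point $b$ so that the following hold.
\begin{enumerate}[(a)]
\item The full lift of $M$ to $\R^d$ is connected.
\item $h^n(N)\cap N=\emptyset$ for $n\geq2$.
\item If $(p,z)\in N\cap h^{-1}(N)$, then $h(p)\in M$ and $h(p,z)=(h(p),z)$.
\item $N\cap h^{-1}(N)$ and $N\cap h(N)$ have disjoint projections to $M$.
\item $b$ and $h(b)$ are in $M\setminus\partial M$, and $h$ takes a
neighborhood of $b$ in $M$ to one of $h(b)$ by an orientation preserving
diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the open set of points $x$ which have
$x_i\in\Int(J_i\cup h_i(J_i))$ for at least $d-1$ indices $i$. Since $d\geq3$,
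two sets of $d-1$ indices have an index in common. Thus
$h^n(W)\cap W=\emptyset$ for $n\geq2$.

Pick $a,a'\in\Int(J)$ with $a_i\neq a_i'$ for all $i$, and let $b$ be the
midpoint of $[a,a']\subset J$. Let $Q$ be the union of the segments
$[b,a']$ and $h([b,a])$, the $d$ coordinate circles through $h(a)$, and a path
from $a'$ to $h(a)$ which changes each coordinate in turn. Then $Q$ is a graph
in $W$ with connected full lift, and $b$ and $h(b)$ are free ends of $Q$. We
claim that
\begin{equation}\label{onepoint}
Q\cap h^{-1}(Q)=\{b\}.
\end{equation}

Let $Q'$ be the union of the circles and the path. A point of $Q'$ has
$x_i\in\{a_i',h_i(a_i)\}$ for at least $d-1$ indices, and a point of
$h^{-1}(Q')$ has $x_i\in\{h_i^{-1}(a_i'),a_i\}$ for at least $d-1$ indices. These
four values are distinct, so $Q'$ misses $h^{-1}(Q')$. The two segments have no
coordinate of the second kind, and so miss $h^{-1}(Q')$. Their preimages have no
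coordinate of the first kind, and so miss $Q'$. The only remaining intersection
is $[b,a']\cap[b,a]=\{b\}$, proving the claim.

After a $C^0$-small change of $Q$ away from $b$ and $h(b)$, we may assume that
its edges are smooth and that near each vertex it lies in an affine hyperplane.
This preserves \eqref{onepoint} and $Q\subset W$. Let $\nu$ be a unit vector
orthogonal to $a'-a$. There is a smooth function $z$ defined near $Q$ with $z=0$
and $dz\neq0$ on $Q$, which equals $\nu\cdot(x-b)$ near $b$ and
$\nu\cdot(x-h(b))$ near $h(b)$. Indeed, we may take $z$ affine near the vertices
and extend it along each edge using a nowhere zero normal field. Such a field
exists with any given values at the ends because the normal spaces have
dimension $d-1\geq2$.

Let $M$ be a thin, compact, connected neighborhood of $Q$ in $\{z=0\}$, oriented
using $dz$. Let $N$ be obtained by flowing $M$ for a short time in both
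directions along $\nabla z/|\nabla z|^2$, with the flow time rescaled to
$[-3,3]$. Part (a) is inherited from $Q$. When $N$ is thin enough it lies in
$W$, giving (b), and by \eqref{onepoint} the set $N\cap h^{-1}(N)$ is as close
to $b$ as we like. Near $b$ the map $h$ is a translation with $z\circ h=z$, and
this yields (c), (d) and (e).
\end{proof}

\subsection{Homeomorphisms}
\begin{proof}[Proof of Theorem~\ref{embed} for $d\geq3$]
We first put a horseshoe in $M$. Let $R\subset M\setminus\partial M$ be a small
cube about $b$ with $h(R)\subset M\setminus\partial M$. We identify it with one
of its lifts and give it coordinates $[0,1]^{d-1}$. For $s\in\cA$ let
$R_s=I_s\times[0,1]^{d-2}$, and define $g_s:R_s\to R$ by
\[
g_s(u_1,u_2,\dots,u_{d-1})=
(\alpha_s^{-1}(u_1),\alpha_s(u_2),\dots,\alpha_s(u_{d-1})).
\]
These maps preserve orientation and have disjoint images.

There is an isotopy $\phi_t$ of $M$ with $\phi_0$ the identity, supported in a
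compact set $L\subset M\setminus\partial M$, whose lift starting at the identity
satisfies
\begin{equation}\label{shoe}
\tilde\phi_1(H(p))=g_s(p)+s\quad\text{for } p\in R_s.
\end{equation}
To obtain it, shrink the boxes $h(R_s)$, move them one at a time along paths in
$M$, and then expand them onto the $g_s(R_s)$. By Lemma~\ref{slab}(a) the paths
can be chosen to have the required lifts, and since $\dim M\geq2$ each one can
avoid the other boxes. By Lemma~\ref{slab}(e) the orientations match. The disk
and isotopy extension theorems (\cite{Hir}, Chapter 8) then give $\phi_t$.

Let $g=\phi_1\circ h$, an injective map from $M\cap h^{-1}(M)$ to $M$ which
equals $g_s$ on $R_s$. Each $\us\in\cA^\Z$ is the itinerary under $g$ of exactly
one point with respect to the boxes $R_s$, and the orbit of this point stays in
the interiors of the boxes. Let $\hat X$ be the compact set of points with
itinerary in $X$. By continuity, for each $n$ there is an open neighborhood $V_n$
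of $\hat X$ in $M$ with this property: if a $g$-orbit segment $p_0,\dots,p_n$
meets $V_n$, then it lies in $\bigcup R_s$ and its itinerary is a word of $X$.

Next we remove all the other orbits of $g$. Choose continuous functions
$\kappa,\beta_n:M\to[0,1]$ which vanish on $\partial M$, with $\kappa=1$ on $L$,
$\beta_n=1$ on $L\setminus V_n$, and $\beta_n=0$ on $\hat X$. Then
$\beta=\sup_n\beta_n/\sqrt n$ is continuous, vanishes on
$\hat X\cup\partial M$, and satisfies
\begin{equation}\label{slow}
\beta\geq1/\sqrt n\quad\text{on } L\setminus V_n.
\end{equation}
On $[-3,3]$ let $\chi(z)=(3-|z|)/4$ and $\zeta(z)=\min(|z|,3-|z|)/4$. Let
$\tau:[-3,3]\to[0,1]$ be continuous, equal to $1$ for $|z|\leq1$, and equal to
$0$ for $|z|\geq2$. On $N$ define
\begin{align*}
\Phi(p,z)&=(\phi_{\tau(z)}(p),\,z),\\
\Theta(p,z)&=(p,\,z+\beta(p)\chi(z)+\kappa(p)\zeta(z)).
\end{align*}
The term added to $z$ is $1/2$-Lipschitz in $z$ and vanishes on $\partial N$.
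Thus both maps are homeomorphisms of $N$ which are isotopic to the identity
relative to $\partial N$. Extend them by the identity and lift them using these
isotopies. Define
\[
f=\Theta\circ\Phi\circ h\quad\text{and}\quad
F=\tilde\Theta\circ\tilde\Phi\circ H.
\]
Part (c) is clear. On $\hat X\times\{0\}$ the map $f$ agrees with $g$, so
\eqref{shoe} gives (a).

For (b), let $x_t=f^t(x)$. If $x_{t+1}\notin N$, then $F$ agrees with $H$ on the
lifts of $x_t$. If in addition $x_t\in N$, then by Lemma~\ref{slab}(b),
$x_{t+n}=h^n(x_t)\notin N$ for all $n\geq1$. Thus the times with $x_t\in N$ form
an interval $I$, and it remains to describe the orbit during $I$. For $t\in I$
write $x_t=(p_t,z_t)$.

Assume $t-1$, $t$ and $t+1$ are in $I$. Then
$h(x_{t-1})=(h(p_{t-1}),z_{t-1})$ is in $N\cap h(N)$ while $x_t$ is in
$N\cap h^{-1}(N)$. By Lemma~\ref{slab}(d), $\Phi$ must move $h(x_{t-1})$.
Therefore $|z_{t-1}|\leq2$, $p_t\in L$, and
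\[
z_t-z_{t-1}=\beta(p_t)\chi(z_{t-1})+\zeta(z_{t-1}).
\]
These increments are nonnegative and their sum is at most $6$. Since
$\zeta(z)\geq1/4$ for $1\leq|z|\leq2$, at most $24$ such $t$ have
$|z_{t-1}|>1$. The others form an interval $I'$ because $z_t$ is monotone.

For $t\in I'$ we have $p_t=g(p_{t-1})$ and $\chi(z_{t-1})\geq1/2$, and so
$\sum_{t\in I'}\beta(p_t)\leq12$. Thus any $n>144$ consecutive times in $I'$
include one with $\beta(p_t)\leq12/n<1/\sqrt n$. By \eqref{slow}, that $p_t$ is
in $V_n$. We conclude that either $I'$ has at most $144$ elements, or else there
is an $\us\in X$ with $p_t\in R_{s_t}$ for all $t\in I'$. In the second case,
by \eqref{shoe} the lifted orbit follows $\us$ during $I'$ within a uniform
constant. Since $I\setminus I'$ has at most $26$ elements, this proves (b).
\end{proof}

\section{The realization theorems}

\begin{proof}[Proof of Theorem~\ref{star}]
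Assume $K$ is star-shaped about $c$, and let $Y$ consist of the constant
sequences with values in $K$. Apply Theorem~\ref{embed} to $c$ and $X(Y)$. By
Lemma~\ref{code} and Theorem~\ref{embed}(a), each $w\in K$ is the rotation
vector of some point, and so $K\subset\rho_p(F)\subset\rho(F)$.

By Theorem~\ref{embed}(b), for all $x$ and $n$ there are $w\in K$ and
$0\leq k\leq n$ so that $D_n(x)$ is within $C+\sqrt d$ of $kw+(n-k)c$. Since
$[c,w]\subset K$, the distance from $\Delta_n(x)$ to $K$ is at most
$(C+\sqrt d)/n$. Thus $\rho(F)\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
Necessity is Lemma~\ref{basic}(c). The set of extreme points of a compact
convex set in the plane is closed, so in both parts we may assume
$\Cl(\Ex(A))\subset A$. Let $Y$ be given by Lemma~\ref{means}, pick any
$c\in A$, and apply Theorem~\ref{embed} to $c$ and $X(Y)$. A sequence which
codes $\uy$ has the same mean as $\uy$. Thus by Theorem~\ref{embed}(a) every
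point of $A$ is a rotation vector. By Theorem~\ref{embed}(b) every orbit has a
rotation vector, which is either $c$ or the mean of an element of $Y$, and so is
in $A$.
\end{proof}

\begin{remark}\label{shear}
When $d\geq3$ there are rotation sets which are not star-shaped. For any
continuous $\gamma:\R/\Z\to\R^{d-1}$, the shear $F(x,y)=(x+\gamma(y),y)$ has
$\rho(F)=\gamma(\R/\Z)\times\{0\}$. Thus Theorem~\ref{plane}(b) is special to
dimension two.
\end{remark}

\section{Rotation sets of maps of the two-torus}
In this section we prove Theorem~\ref{plane}.

\medskip

\noindent\textbf{Standing assumption:} $F$ is a lift of an arbitrary continuous
map of $\T^2$ homotopic to the identity, and $K=\rho(F)$.

\subsection{Consecutive orbit segments}
\begin{definition}
We say that $u$ \textit{precedes} $w$ if there are points $x_i$ and integers
$n_i,n_i'\to\infty$ with $n_i/n_i'\to1$,
\[
\Delta_{n_i}(x_i)\to u,\quad\text{and}\quad
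\Delta_{n_i'}(F^{n_i}(x_i))\to w.
\]
\end{definition}

\begin{lemma}\label{precede}
Assume $u$ precedes $w$.
\begin{enumerate}[(a)]
\item There is a path in $K$ from $u$ to $w$.
\item If $K$ has empty interior, then $[u,w]\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_i=n_i+n_i'$. Since $D_1$ is bounded, after passing to a subsequence the
functions $t\mapsto D_{\lfloor tN_i\rfloor}(x_i)/N_i$ converge uniformly on
$[0,1]$ to a Lipschitz curve $\gamma$. For $s<t$ the slope
\[
a(s,t)=\frac{\gamma(t)-\gamma(s)}{t-s}
\]
is a limit of averages over long orbit segments, and so is in $K$. The set of
slopes is path connected and contains $u=a(0,1/2)$ and $w=a(1/2,1)$, proving
(a).

For (b) it suffices to show that the slopes lie on a line. If $\gamma$ is
differentiable at $s$ and $t$ with $0<s<t<1$, then $a$ is differentiable at
$(s,t)$ with partial derivatives
\[
\frac{a(s,t)-\gamma'(s)}{t-s}\quad\text{and}\quad
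\frac{\gamma'(t)-a(s,t)}{t-s}.
\]
If these were independent, $a$ would have nonzero local degree at $(s,t)$ and
its image would have interior. Thus $\gamma'(s)$, $a(s,t)$ and $\gamma'(t)$ are
collinear. This says that the tangent lines at $s$ and $t$ to the graph of
$\gamma$ in $\R^3$ are coplanar.

Now pairwise coplanar lines either lie in one plane, or are all parallel, or
pass through one point. We check that in each case the graph lies in a plane.
In the first case this holds because $\gamma$ is differentiable almost
everywhere, and in the second the graph is a segment. In the third, if the
common point is $(t_0,q)$, then $(\gamma(t)-q)/(t-t_0)$ has zero derivative
almost everywhere. It is therefore constant on each side of $t_0$, and the graph
consists of at most two segments.

Thus $\lambda t+\ell(\gamma(t))$ is constant for some $\lambda\in\R$ and some
nonzero linear $\ell$. All the slopes then lie on the line $\ell=-\lambda$.
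\end{proof}

\subsection{A convex set of pasts}
The argument for the next lemma is the one used in \cite{MZ} for images of
fundamental domains.

\begin{lemma}\label{quasi}
If $U\subset\R^2$ is open and connected and $U\cap(U+k)=\emptyset$ for all
nonzero $k\in2\Z^2$, then $\Conv(U)\subset N_3(U)$.
\end{lemma}

\begin{proof}
Assume to the contrary that $p\in\Conv(U)$ is at distance more than $3$ from
$U$. Since $U$ is connected and planar, by the Fenchel--Bunt theorem $p$ is on a
segment with both ends in $U$. Regard the line containing it as horizontal. A
simple polygonal arc in $U$ joining the two ends has a subarc $\gamma$ which
meets the line only in its endpoints, with these on opposite sides of $p$. Say
$\gamma$ is above the line.

The open disk $O$ bounded by $\gamma$ and the segment between its endpoints
contains the open upper half-disk of radius $3$ about $p$. This half-disk
contains a disk of radius $3/2>\sqrt2$, so some $k\in2\Z^2$ moves an endpoint of
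$\gamma$ into it. Then $\gamma+k$ is strictly above the line and misses
$\gamma$, so it is contained in $O$. But its highest point is higher than any
point of $\gamma$, and hence of $O$, a contradiction.
\end{proof}

Let $V=(-1,1)^2$. Since $F^m$ is a bounded distance from the identity, it is
proper and has degree one. Each component of $F^{-m}(V)$ maps properly to $V$,
and the degrees of these maps add up to one. Thus we may choose a component
$U_m$ with nonzero degree, and so
\[
F^m(U_m)=V.
\]
Let $P_m=\Cl(\Conv(\Delta_m(U_m)))$. Fix a sequence $m_i\to\infty$ along which
$P_{m_i}$ converges in the Hausdorff topology to a compact convex set $P$.

\begin{lemma}\label{core} $\ $
\begin{enumerate}[(a)]
\item The Hausdorff distance from $-U_{m_i}/m_i$ to $P$ tends to zero, and
$P\subset K$.
\item Every $w\in K$ is preceded by some point of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in U_m$ we have
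\begin{equation}\label{minus}
|\Delta_m(x)+x/m|\leq\sqrt2/m.
\end{equation}
The translates of $V$ by $2\Z^2$ are disjoint, and thus so are those of $U_m$. By
Lemma~\ref{quasi} and \eqref{minus}, the sets $-U_m/m$, $\Delta_m(U_m)$ and $P_m$
are within $O(1/m)$ of each other. With Lemma~\ref{basic}(a) this gives (a).

For (b), choose $y_i$ and $n_i'$ with $\Delta_{n_i'}(y_i)\to w$ and
$n_i'/m_i\to\infty$. Since $V+\Z^2=\R^2$, every point of the plane has a
preimage under $F^{m_i}$ at which $\Delta_{m_i}$ is in $P_{m_i}$. Starting at
$y_i$, take such preimages $\lfloor n_i'/m_i\rfloor$ times. With
$n_i=m_i\lfloor n_i'/m_i\rfloor$ this yields $x_i$ with $F^{n_i}(x_i)=y_i$ and,
by convexity, $\Delta_{n_i}(x_i)\in P_{m_i}$. Any limit point of these averages
is in $P$ and precedes $w$.
\end{proof}

\subsection{The case of empty interior}
When $K$ has empty interior, $P$ is a point or a segment. The next lemma shows
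that the segment occurs only in the trivial case.

\begin{lemma}\label{segment}
If $K$ has empty interior and $P$ is a nontrivial segment, then $K$ is
contained in the line through $P$.
\end{lemma}

\begin{proof}
Assume not. Choose orthonormal coordinates $(\xi,\eta)$ in which
$P=[\xi_-,\xi_+]\times\{\eta_0\}$ and $\eta_1:=\max\eta(K)>\eta_0$. We refer to
$\xi$ as horizontal and $\eta$ as vertical.

For each nontrivial interval $I$ with rational endpoints, the set of $\lambda$
with $I\times\{\lambda\}\subset K$ is closed and has empty interior. By Baire's
Theorem there is a $\lambda\in(\eta_0,\eta_1)$ for which $K\cap\{\eta=\lambda\}$
contains no nontrivial segment. Given $\epsilon>0$, we may therefore find
$0<\delta<\epsilon$ with $\eta_0<\lambda-\delta$ and $\lambda+\delta<\eta_1$ so
that every continuum in
\begin{equation}\label{band}
N_\delta(K)\cap\{|\eta-\lambda|\leq\delta\}
\end{equation}
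has diameter less than $\epsilon$. For otherwise, letting $\delta\to0$ and taking
a Hausdorff limit gives a nontrivial continuum in $K\cap\{\eta=\lambda\}$.

Let $m=m_i$ be large. By Lemma~\ref{basic}(b) and periodicity, the unit square
contains points with $\eta\circ\Delta_m\leq\eta_0$ and with
$\eta\circ\Delta_m\geq\eta_1$. The segment between them has a subsegment $A_m$
along which $\eta\circ\Delta_m$ goes from $\lambda-\delta$ to $\lambda+\delta$
and stays between these values. By Lemma~\ref{basic}(a), $\Delta_m(A_m)$ lies in
the set \eqref{band}, and so has diameter less than $\epsilon$. Thus the path
$F^m(A_m)$ has horizontal extent at most $\epsilon m+2$ and vertical extent at
least $2\delta m-2$. Passing to a subsequence, $\Delta_m(A_m)$ converges to a set
$Z_\epsilon\subset K$ which has diameter at most $\epsilon$ and lies within
$\epsilon$ of the line $\eta=\lambda$.

Now take any $c=(\xi_0,\eta_0)$ with $\xi_-+\epsilon<\xi_0<\xi_+-\epsilon$. By
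Lemma~\ref{core}(a), for large $m$ the path connected set $U_m$ lies in a
horizontal strip of height $o(m)$ and contains a path $\Gamma_m$ along which
$-\xi/m$ goes from $\xi_0-\epsilon$ to $\xi_0+\epsilon$ and stays between these
values. Thus $\Gamma_m$ joins the vertical sides of a rectangle of width
$2\epsilon m$ and height $o(m)$. By the estimates on its extents, some integer
translate of $F^m(A_m)$ crosses this rectangle from bottom to top, and so meets
$\Gamma_m$.

We have found $x\in A_m$ with $F^m(x)\in\Gamma_m+\Z^2$. By \eqref{minus},
$\Delta_m(F^m(x))$ is within $\epsilon+o(1)$ of $c$. Letting $m\to\infty$, some
$u'\in Z_\epsilon$ precedes some $c'$ with $|c'-c|\leq\epsilon$, and
$[u',c']\subset K$ by Lemma~\ref{precede}(b).

Note that $Z_\epsilon$ does not depend on $c$. Along a sequence $\epsilon\to0$
these sets converge to a single point $u$ with $\eta(u)=\lambda$. Since $K$ is
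closed, $[u,c]\subset K$ for all $c\in P$. Thus $K$ contains a nondegenerate
triangle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
By Lemma~\ref{core} and Lemma~\ref{precede}(a), every point of $K$ is joined by
a path in $K$ to the convex set $P\subset K$. This proves (a).

For (b), a compact star-shaped set is a rotation set by Theorem~\ref{star}.
Conversely, assume $K=\rho(F)$ has empty interior. If $P$ is a nontrivial
segment, then by (a) and Lemma~\ref{segment}, $K$ is a segment. Otherwise
$P=\{c\}$. By Lemma~\ref{core}(b), $c$ then precedes every $w\in K$, and so
$[c,w]\subset K$ by Lemma~\ref{precede}(b). In both cases $K$ is compact and
star-shaped.
\end{proof}

\end{document}
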